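\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{corA}{Corollary~\ref{genusone}}
\newtheorem*{corB}{Corollary~\ref{cha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\ad}{\operatorname{ad}}

\title{The Possible Values of the Higher-order Genera of a Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot that bounds a Grope of height $n+2$ has higher-order genera $g_{-1},g_0,\dots,g_n$, the first of which is the slice genus. We determine which sequences occur. For knots that are not slice, the only constraint is $1\le g_{-1}=g_0\le g_1\le\dots\le g_n$. In particular, for every $n$ there are $(n)$-solvable knots of any prescribed topological slice genus. This answers a question of Cha.
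\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{slice} if it bounds a locally flat disc in $D^4$. Knots modulo slice knots form the concordance group under connected sum. Cochran, Orr and Teichner \cite{COT} filtered this group by the subgroups $\F_n$ of $(n)$-solvable knots and by the subgroups $\G_n$ of knots that bound Gropes of height $n$. They proved that $\G_{n+2}\subset\F_n$.

For $K\in\G_{n+2}$, Horn \cite{Horn} defined the \emph{$n^{\rm th}$-order genus} $g_n(K)$ as the least genus of the first stage of a Grope of height $n+2$ bounded by $K$. Thus $g_{-1}$ is the slice genus. His main theorem says that, for $n\ge1$, the invariant $g_n$ is unbounded on a family of knots of bounded slice genus, each of infinite order modulo $\F_{n.5}$. He reports that his thesis \cite[Theorem 5.4]{Thesis} strengthens this to families on which all the lower-order genera are constant. These results do not give the values of the genera. Our main result gives all of them.

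\begin{mainthm}
Let $n\ge0$. A sequence of integers $(a_{-1},a_0,\dots,a_n)$ equals $(g_{-1}(K),g_0(K),\dots,g_n(K))$ for some $K\in\G_{n+2}$ if and only if it is zero or
\[1\le a_{-1}=a_0\le a_1\le\dots\le a_n.\]
Each nonzero such sequence is realized by a knot that has infinite order modulo $\F_{n.5}$ and for which all the minima are attained by smooth Gropes.
\end{mainthm}

One extreme case is the optimal form of Horn's theorem.

\begin{corA}
For all $n,m\ge1$ there is a knot in $\G_{n+2}$ with $g_{-1}=\dots=g_{n-1}=1$ and $g_n=m$.
\end{corA}

The other extreme concerns the slice genus itself.

\begin{corB}
For all $n\ge0$ and $m\ge1$ there is a knot in $\G_{n+2}$, hence an $(n)$-solvable knot, whose topological and smooth slice genera both equal $m$.
\end{corB}

Cha asked whether $(n)$-solvable knots can have arbitrarily large topological slice genus \cite[Remark 5.6]{Cha}. Work of Gilmer \cite{Gil} and Cha \cite{Cha} covers $n\le1$. Cha, Miller and Powell \cite{CMP} proved the case $n=2$, with knots in $\G_4$, and conjectured a positive answer for all $n$. To our knowledge the question was open for every $n\ge3$; see \cite[Question 4.11]{Ray}. The difficulty identified in \cite{CMP} is that of counting generators of higher-order Alexander modules over noncommutative rings. We count them in quotient groups in which a chosen element has order six (Lemma~\ref{rank}). We do not address the stronger conjecture of \cite{CMP} on multiples of an arbitrary knot.

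Several of our tools come from earlier work. Playing a companion knot of large signature against the Cheeger--Gromov bound is the method of Cochran and Teichner \cite{CT}, also used in \cite{Horn}. Lemma~\ref{kernel} is a variant of the duality arguments of \cite{Gil,COT,Cha,CHL}. The comparison of ranks in Lemma~\ref{rank} belongs to the circle of ideas in \cite{CO,LLS,JL}, and we prove what we need directly. The tubing arguments follow \cite[\S8]{COT}. Other estimates for the genera of Gropes appear in \cite{CHP}.

We work in the topological category, except that the constructions of Section~\ref{examples} are smooth. Theorem~\ref{main} therefore holds for the smooth genera as well.

\section{Definitions}

We write $[a,b]=aba^{-1}b^{-1}$ and $\ad(a)(b)=[a,b]$. The zero surgery on $K$ is $M_K$.

\begin{defn}
A \textbf{grope} of height $0$ is a circle. A grope of height $h+1$ is a compact connected oriented surface with one boundary circle, called the \textbf{first stage} or \textbf{bottom surface}, with a grope of height $h$ attached to each curve of a symplectic basis. A grope in a $4$-manifold is \textbf{framed} if each of its surfaces has relative normal Euler number zero, the boundary of a surface being framed by the stage below it. A \textbf{Grope} is an embedded framed grope. The knots that bound Gropes of height $h$ in $D^4$ make up $\G_h$. For $K\in\G_{k+2}$ and $k\ge-1$, the least genus of the first stage of such a Grope of height $k+2$ is $g_k(K)$.
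\end{defn}

A framed disc is a Grope of every height. Gropes have disjoint parallel copies, and a grope embedded in a $3$-dimensional slice is framed \cite[\S3]{CT}.

Let $A$ be a simple closed curve on a surface $F\subset D^4$. The \textbf{rim torus} over $A$ is the normal circle bundle of $F$ restricted to $A$. Suppose that a Grope of height $h\ge1$ is attached to $A$ in the complement of $F$. Surger the rim torus using two parallel copies of its bottom surface, and keep the higher stages of both copies. The result is a closed framed grope $T(A)$ of height $h$, disjoint from the given one. It has one intersection point with any surface attached to a curve that crosses $A$ once.

\begin{defn}[\cite{COT}]
A \textbf{$(k)$-solution} for $K$ is a compact spin $4$-manifold $W$ with $\partial W=M_K$ and $H_1(M_K)\cong H_1(W)$, such that $H_2(W)$ has a basis of embedded surfaces $L_i,D_i$ with the following properties. They have trivial normal bundles, they are disjoint except that $L_i$ meets $D_i$ transversely once, and their fundamental groups map into $\pi_1(W)^{(k)}$. It is a \textbf{$(k.5)$-solution} if the groups $\pi_1(L_i)$ map into $\pi_1(W)^{(k+1)}$. The knots that have an $(h)$-solution make up $\F_h$.
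\end{defn}

Let $V$ be a space with $H_1(V)\cong\Z$, and let $\pi_r^{(d)}$ be the rational derived series of $\pi=\pi_1(V)$. We put
\[\Gamma_d=\pi/\pi_r^{(d+1)},\qquad A_d=\pi_r^{(d)}/\pi_r^{(d+1)}\subset\Gamma_d .\]
The $\Z\Gamma_d$-module $A_{d+1}$ is $H_1(V;\Z\Gamma_d)$ modulo $\Z$-torsion, so it embeds in $H_1(V;\Q\Gamma_d)$. Each $\Gamma_d$ is poly-torsion-free-abelian (PTFA). The rational group ring of a PTFA group is an Ore domain \cite[\S2]{COT}. We denote its skew field of fractions by $\K$, or by $\K_d$ for $\Gamma_d$.

We use the following facts about von Neumann $\rho$-invariants. Here $\Gamma$ is PTFA and all homomorphisms from knot groups to $\Gamma$ are nontrivial.

\begin{enumerate}
\item[(R1)] If $\phi\colon\pi_1(M)\to\Gamma$ extends over a $4$-manifold $W$ with $\partial W=M$, then $\rho(M,\phi)=\sigma^{(2)}(W,\Gamma)-\sigma(W)$. Here $\sigma^{(2)}$ is the $L^2$-signature of the intersection form on $H_2(W;\K)$, so $|\sigma^{(2)}|\le\dim_\K H_2(W;\K)$ \cite[\S5]{COT}, \cite[\S2]{Cha}.
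\item[(R2)] The exterior of $K$ and $M_K$ are $\K$-acyclic. If $\partial W=M_K$ and $H_1(M_K)\cong H_1(W)$, then $\dim_\K H_2(W;\K)=b_2(W)$ \cite[Propositions 2.11 and 4.3]{COT}.
\item[(R3)] For each closed oriented $3$-manifold $M$ there is a constant $C_M$ with $|\rho(M,\phi)|<C_M$ for all $\phi$ \cite{CG}.
\item[(R4)] Let $K$ be obtained from $K'$ by infection with a knot $J$ along the components of an unlink. Suppose that $\phi\colon\pi_1(M_K)\to\Gamma$ has abelian image on each copy of the exterior of $J$, and is nontrivial on exactly $p$ of them. Then $\phi$ induces $\phi'$ on $\pi_1(M_{K'})$, and $\rho(M_K,\phi)=\rho(M_{K'},\phi')+p\,\rho_0(J)$, where $\rho_0$ is the average of the Levine--Tristram signatures \cite[Proposition 4.4]{CT}.
\item[(R5)] If $\phi$ extends over an $(n.5)$-solution and $\Gamma^{(n+1)}=1$, then $\rho(M_K,\phi)=0$ \cite[Theorem 4.2]{COT}.
\end{enumerate}

Let $K$ bound a surface $F\subset D^4$ of genus $g$, with symplectic basis $\{A_i,B_i\}$ and exterior $X$. Trivialize the normal bundle so that curves on $F$ push off to null-homologous curves in $X$. Let $H$ be a handlebody, with $F\subset\partial H$, in which the $A_i$ bound discs. As in \cite{Cha}, put $W_F=X\cup_{F\times S^1}(H\times S^1)$.

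\begin{lem}\label{WF}
We have $\partial W_F=M_K$, $H_1(M_K)\cong H_1(W_F)$, $b_2(W_F)=2g$ and $\sigma(W_F)=0$. Hence $|\rho(M_K,\phi)|\le2g$ if $\phi\colon\pi_1(M_K)\to\Gamma$ extends over $W_F$. If $k\geq0$ and $F$, with this basis, is the first stage of a Grope of height $k+2$, then $W_F$ is a $(k)$-solution.
\end{lem}

\begin{proof}
The boundary is $M_K$ by construction. The Mayer--Vietoris sequence gives the claim about $H_1$. Hence $b_3=0$ and $b_2=\chi(W_F)=\chi(X)=2g$. Let $L_i$ be the union of a surface in $X$ bounded by $A_i$ and a disc in $H$. The rim tori over the $B_i$ are disjoint, have trivial normal bundles, and are dual to the $L_i$. So the intersection form is even and has signature zero. The bound on $\rho$ follows from (R1) and (R2).

Given a Grope, use its second stage to form $L_i$, and let $D_i$ be the bottom surface of $T(B_i)$. The basis curves of these surfaces bound gropes of height $k$ in $X$, so they lie in $\pi_1(W_F)^{(k)}$.
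\end{proof}

\section{Examples in the smooth category}\label{examples}

Fix $n\ge0$ and integers $1\le a_0\le\dots\le a_n$. Put
\[m=a_n,\qquad N=6m+1,\qquad \I=\{j: 1\le j\le n,\ a_{j-1}<a_j\}.\]
We will construct a knot $K$ with $g_k(K)\le a_k$ for $0\le k\le n$. It bounds a ribbon surface of genus $m$, and we begin with the group of that surface.

\subsection*{The group}
Take a rooted tree whose leaves have depth $n$ and whose other vertices have $N$ children each. Write $|v|$ for the depth of $v$. Let $G_0$ have one generator $\zeta_v$ for each vertex, with $\zeta_{\rm root}=t$, and relations
\begin{equation}\label{tree}
\zeta_v=[\zeta_{v'}\zeta_v,\zeta_{v'}]\qquad\text{whenever $v$ is a child of $v'$.}
\end{equation}
For each $j\in\I$ choose a vertex of depth $j-1$ and call its generator $\tau_j$. Let $G$ be obtained from $G_0$ by adding generators $\xi_j$ and relations
\begin{equation}\label{jump}
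\xi_j=[t,\ad(\tau_j)^j(\xi_j)]\qquad(j\in\I).
\end{equation}

\begin{lem}\label{group}
We have $\zeta_v\in G_0^{(|v|)}$ and $\xi_j\in G^{(j)}$. The group $G_0$ has a finite presentation of the form $\langle t,\xi_i\ (i\in\RR)\mid\xi_i=[t,w_i]\rangle$.
\end{lem}

\begin{proof}
Suppose $\eta=\zeta_{v'}\in G_0^{(d)}$. By \eqref{tree}, $\zeta_v$ lies in the normal closure of $\eta$. It is therefore a commutator of two elements of $G_0^{(d)}$. Next, $\ad(\tau_j)^i(\xi_j)\in G^{(i)}$ for $i\le j$ by induction on $i$, so $\xi_j\in G^{(j)}$.

For the presentation, add the vertices one at a time. Suppose the group constructed so far has generators $t$ and $s_i$, with one relation $s_i=w_itw_i^{-1}$ for each $i$. Write $\eta=\zeta_{v'}$ as a word in these. The new relation is $\zeta_v=(\eta\zeta_v)\eta(\eta\zeta_v)^{-1}\eta^{-1}$. For each generator $s$ occurring in $\eta$, introduce a generator $s'$ and the relation $s'=(\eta\zeta_v)s(\eta\zeta_v)^{-1}$, which expresses $s'$ as a conjugate of $t$. The new relation now gives $\zeta_v$ as a word in the other generators, so we can eliminate $\zeta_v$. At the end, put $\xi_i=ts_i^{-1}$.
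\end{proof}

We take the index set $\RR$ to be disjoint from $\I$. Let $\FF$ be the free group on $t$ and the $\xi_i$, $i\in\RR\cup\I$. Represent $\zeta_v$ by a word $\tilde\zeta_v\in\FF^{(|v|)}$ in the generators of $G_0$, and likewise $\tau_j$ by $\tilde\tau_j\in\FF^{(j-1)}$. With $w_j=\ad(\tilde\tau_j)^j(\xi_j)$ for $j\in\I$, we get
\begin{equation}\label{pres}
G=\langle\, t,\xi_i\mid \xi_i=[t,w_i],\ i\in\RR\cup\I\,\rangle .
\end{equation}

\subsection*{The knot}
Let $S_0$ be a disc with holes in a horizontal plane of $S^3$. Call its outer boundary $O_0$ and its inner boundary circles $U$ and $O_i$, $i\in\RR\cup\I$. Let $c_i\subset S_0$ be parallel to $O_i$. Place the base point above the plane, on the positive side of $S_0$. Identify $\pi_1(S^3-S_0)$ with $\FF$ as follows: $t$ and $\xi_i$ go down outside $O_0$, and come up through $U$ and $O_i$ respectively. In the complement of the unlink $O=O_0\cup\bigcup O_i$, the loop $t$ is a meridian of $O_0$, and $\xi_i=ts_i^{-1}$ for a meridian $s_i$ of $O_i$.

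A \textbf{comb} is a chain of punctured tori $\Sigma_1,\dots,\Sigma_p$ in which $\Sigma_r$ has a symplectic basis consisting of a curve $\alpha_r$ and $\partial\Sigma_{r+1}$. On $\Sigma_p$ the second basis curve is called the \textbf{end}. Gropes may be attached to the $\alpha_r$.

Like a grope, a comb has a model in $\mathbb R^3$ whose regular neighborhood is a handlebody, with one handle for each basis curve that has nothing attached. These handles can be embedded along arbitrary disjoint framed arcs (compare \cite[Lemma 3.9]{CT}). So we can embed a comb in $S^3-S_0$ with the $\alpha_r$ and the end representing prescribed elements $\gamma_r$ and $\gamma$ of $\FF$. If $\gamma_r\in\FF^{(h)}$, we can do so with a grope of height $h$ attached to $\alpha_r$. For suitable basings and orientations, $\partial\Sigma_1$ represents $\ad(\gamma_1)\cdots\ad(\gamma_p)(\gamma)$.

We use two special kinds of basis curve. A \textbf{$j$-meridian} represents $\xi_j$ and bounds an embedded disc, its \textbf{cap}. The interior of the cap misses all combs and meets $S_0$ in one arc from $O_0$ to $O_j$. A \textbf{twisted end} is the core of a small unknotted band with one full twist. We choose the sign of the twist so that a small disc bounded by the core in $D^4$ has self-intersection $+1$ relative to the framing of the band.

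Put $s=2n+2$ and $\delta=1/(2sm)$, and fix an integer $\nu>\delta^{-2s}$. Choose the following curves in $S^3-S_0$, with all curves, combs and caps mutually disjoint.
\begin{itemize}
\item For $i\in\RR$, let $\ell_i$ be any embedded curve representing $w_i$.
\item For $j\in\I$, let $\ell_j$ be the boundary of a comb with $j$ tori. Each $\alpha_r$ represents $\tilde\tau_j$ and carries a grope of height $j-1$, and the end is a $j$-meridian. Then $\ell_j$ represents $w_j$, and the comb contains a grope of height $j$ bounded by $\ell_j$.
\item For $1\le u\le m$ and a leaf $v$, a \emph{$(u,v)$-comb} is as follows. Its first $n+1$ curves $\alpha_r$ represent $\tilde\zeta_v$ and carry gropes of height $n$. Then comes one $j$-meridian for each $j\in\I$ with $a_{j-1}<u$. The end is twisted. Take the boundary connected sum of $\nu$ such combs for every leaf $v$, and let $x_u$ be its boundary. Define $y_u$ in the same way, with new combs. Each of $x_u,y_u$ is null-homotopic and bounds a grope of height $n+1$ inside its combs.
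\end{itemize}

Now attach zero-framed bands to $S_0$, keeping the surface oriented. For each $i$, attach a band from $O_0$ to $O_i$ whose core closes up in $S_0$ to a curve $\ell_i$ crossing $c_i$ once. Next attach, for each $u$, a band with closed-up core $x_u$. If $u=a_{j-1}$ for some (necessarily unique) $j\in\I$, this band is plumbed across the band of $\ell_j$. Otherwise its two feet are adjacent on $O_0$. Finally, plumb a band with core $y_u$ across the band of $x_u$.

We route the bands so that pushing $\ell_i$ and $y_u$ to the positive side, and $x_u$ to the negative side, gives the link chosen above. This is arranged by dragging short arcs of that link to the plumbing points, with $\ell_i$ based at its crossing with $c_i$. Each comb leaves the surface on the side just specified. The resulting surface has two boundary components, $U$ and a knot $K'$.

Let $J$ be a connected sum of trefoils with
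\begin{equation}\label{J}
\rho_0(J)>C_{M_{K'}}+2m .
\end{equation}
Tie $J$ into the bands of the $\ell_i$, $i\in\RR$, and of all the $y_u$, keeping the zero framings. We call these the \textbf{tied bands}. Let $S$ be the new surface, with $\partial S=K\cup U$. The knot $K$ is obtained from $K'$ by infection along the meridians of the tied bands.

Pushing the bands into $D^4$ and capping off $O$ with standard discs gives a ribbon surface $F$ of genus $m$ bounded by $K$, with symplectic basis $\{x_u,y_u\}$. Let $X$ be its exterior and $E$ the exterior of $K$. Form $W_F$ so that the $x_u$ bound discs in $H$.

\begin{lem}\label{ribbon}
We have $\pi_1(X)=\pi_1(W_F)=G$. The map $\pi_1(E)\to G$ is onto, and its kernel is normally generated by the meridians of the tied bands.
\end{lem}

\begin{proof}
The manifold $X$ has a $1$-handle for each disc and a $2$-handle for each band. The cocore of the $2$-handle is bounded by the meridian of the band \cite[\S6.2]{GS}. The band of $\ell_i$ gives the relation $s_i=w_itw_i^{-1}$, once $\ell_i$ is suitably oriented. The other bands have null-homotopic cores and identify meridians that are already equal. This gives \eqref{pres}. Since the $x_u$ are null-homotopic, $\pi_1(W_F)=G$ too. The map from $\pi_1(E)$ is onto, with kernel normally generated by the meridians of all bands.

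Work modulo the meridians of the tied bands. The two push-offs of a core $e$ are freely homotopic in $E$, through $S$. One is also carried to the other by rotating around the band of $e$, and this homotopy crosses once each band plumbed with it. A push-off of $y_u$ has a null-homotopy that crosses only the band of $y_u$, so both push-offs are trivial. Hence the meridian of the band of $x_u$ is trivial. It follows in the same way that both push-offs of $x_u$ are trivial. For $u=a_{j-1}$, this shows that the meridian of the band of $\ell_j$ is trivial.
\end{proof}

\subsection*{The Gropes}

\begin{lem}\label{tube}
Let $F'\subset D^4$ be a surface with symplectic basis $\{A_i,B_i\}$, and let $h\ge1$.
\begin{enumerate}
\item[(a)] Suppose framed gropes of height $h$ are attached to all the basis curves in the complement of $F'$. Suppose they are disjoint and embedded, except that the bottom surfaces attached to the $B_i$ may have double points. Then tubing these surfaces to parallel copies of the $T(A_i)$ makes $F'$ the first stage of a Grope of height $h+1$.
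\item[(b)] Suppose $F'$ is the first stage of a Grope of height $h+1$. Suppose that, for $i$ in some set $I$, parallel copies of the $B_i$ bound disjoint framed embedded discs $\Delta_i$ in the complement of $F'$. If these discs miss the Gropes attached to all the $A_i$, $i\in I$, then compressing $F'$ along them gives the first stage of a Grope of height $h+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The closed grope $T(A_i)$ meets the bottom surface attached to $B_i$ once, and misses everything else. At each double point, tube one sheet to a parallel copy of $T(A_i)$ along an arc in the other sheet. The arcs can avoid the attaching curves of the higher stages. Euler numbers add under tubing, and the new basis curves carry Gropes of height $h-1$.

(b) For $i\in I$, form $T(A_i)$ and then discard the Gropes attached to $A_i$ and $B_i$. Now $T(A_i)$ meets $\Delta_i$ once, and misses the other discs and the remaining Gropes. Remove each intersection of a remaining Grope with $\Delta_i$ by tubing along $\Delta_i$ to a parallel copy of $T(A_i)$. Then compress.
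\end{proof}

\begin{prop}\label{upper}
For $0\le k\le n$, the knot $K$ bounds a smooth Grope of height $k+2$ whose first stage has genus $a_k$.
\end{prop}

\begin{proof}
Use a collar $S^3\times[0,5]$ of $\partial D^4=S^3\times0$. Put $S$ in level $1$, join it to the boundary by $K\times[0,1]$, and extend $U$ vertically to a disc in level $4$. This gives a surface $F^+$ bounded by $K$.

Push the curves $c_i,x_u$ to the negative side of $S$ and the curves $\ell_j,y_u$ ($j\in\I$) to the positive side, and extend them vertically. The two families leave $F^+$ in different normal directions $e_-$ and $e_+$. Between levels $1$ and $2$, untie $J$ from each $y_u$ by a framed immersed annulus lying over a small ball. Attach the gropes contained in the combs in level $2$. Cap the $c_i$ by discs in level $4$, disjoint from each other and from the disc of $U$. We now have disjoint framed objects attached to $F^+$:
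\begin{itemize}
\item a disc on each $c_i$;
\item a Grope of height $j$ on $\ell_j$, for $j\in\I$;
\item a Grope of height $n+1$ on each $x_u$;
\item a grope of height $n+1$ on each $y_u$, embedded except for double points of its bottom surface.
\end{itemize}

If no element of $\I$ exceeds $k$, then $a_k=m$. Compress $F^+$ along all the $c_i$, discard the Gropes on the $\ell_j$, and apply Lemma~\ref{tube}(a) to the pairs $(x_u,y_u)$. This gives a Grope of height $n+2$ with first stage of genus $m$.

Otherwise let $j$ be the least element of $\I$ that exceeds $k$, so that $a_{j-1}=a_k$. Compress $F^+$ along the $c_i$ with $i\neq j$, and discard the Gropes on the corresponding $\ell_i$. This gives a surface $F_j$ of genus $m+1$. We will remove $m+1-a_k$ of its handles.

\emph{Step 1: discs.} Each comb belonging to $\ell_j$, or to $x_u$ with $u>a_k$, contains a $j$-meridian. Compress the torus containing it along the cap. Use the resulting disc to compress the preceding torus, and so on. We obtain disjoint embedded discs in $S^3$ bounded by $\ell_j$ and by these $x_u$. They miss $U$ and all $c_i$ with $i\ne j$. Place them in level $3$, and join them vertically to parallel copies of $\ell_j$ and $x_u$ on $F_j$. The vertical annuli miss the combs. We get disjoint framed discs $\Delta_0$ and $\Delta_u$ ($u>a_k$) in the complement of $F_j$. Among the objects listed above, they meet only the disc on $c_j$.

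\emph{Step 2: a change of basis.} Write $c=c_j$, $\ell=\ell_j$, $x=x_{a_k}$ and $y=y_{a_k}$. The curves $c,\ell,x,y$ form a chain, whose regular neighborhood $\Sigma\subset F_j$ has genus two.

Here is a model of $\Sigma$. Double a pair of pants with boundary curves $c,x,z$. Let $\ell$, $y$ and $y'$ be the doubles of the seams joining $c$ to $x$, $x$ to $z$, and $z$ to $c$. These six curves cut the closed surface into four hexagons. Remove an open disc from one of them. We see that $\Sigma$ contains a pair of pants $P_-$ bounded by $c,x,z$ and a pair of pants $P_+$ bounded by $\ell,y,y'$. We also see that $(x,\ell)$, $(z,y')$ is a symplectic basis of $\Sigma$.

Push $P_-$ off $F_j$ in the direction $e_-$, keeping $z$ fixed, and join it to the disc on $c$ and the Grope on $x$. This gives a Grope of height $n+1$ on $z$. Push $P_+$ off in the direction $e_+$, keeping $y'$ fixed, and join it to the gropes on $\ell$ and $y$. This gives a grope of height $j$ on $y'$, with double points only in its bottom surface. The two pairs of pants are now disjoint, because the directions differ. They are framed by the normal directions perpendicular to $e_\pm$.

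Replace $x$ and $\ell$ by parallel copies just outside $P_-$ and $P_+$, carrying parallel copies of their original Gropes. We take $\partial\Delta_0$ outside $P_+$ as well.

\emph{Step 3: compression.} Apply Lemma~\ref{tube}(a) to the pairs $(A,B)=(x,\ell)$, $(z,y')$ and $(x_u,y_u)$, $u\ne a_k$. It makes $F_j$ the first stage of a Grope of height $j+1$. For $u>a_k$, the Grope on $y_u$ has changed only by copies of $T(x_u)$. These lie near $x_u$ and its Grope, so they miss the discs of Step~1. The Grope on $x$ also misses those discs.

We may therefore apply Lemma~\ref{tube}(b) to the pairs $(A,B)=(x,\ell)$ and $(y_u,x_u)$, $u>a_k$. The resulting first stage has genus $(m+1)-1-(m-a_k)=a_k$, and the height is $j+1\ge k+2$.
\end{proof}

\section{Lower bounds for the genera}

We keep the knot $K$ of Section~\ref{examples}. A \textbf{filling} is a compact connected oriented $4$-manifold $V$ that has $M_K$ as a boundary component, with $H_1(M_K)\cong H_1(V)$. It determines homomorphisms $\phi_d\colon\pi_1(M_K)\to\Gamma_d$.

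We call $V$ \textbf{$d$-clean} if $\phi_d$ kills the meridians of the tied bands. By Lemma~\ref{ribbon}, $\phi_d$ then kills the meridians of all bands and factors through $G=\pi_1(W_F)$. We call $V$ \textbf{$d$-hyperbolic} if $H_2(V;\K_d)$ has a basis that comes from $H_2(V;\Q\Gamma_d)$ and whose intersection matrix is a sum of blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By (R2), a $(k)$-solution is $d$-hyperbolic for all $d<k$, since its surfaces $L_i,D_i$ lift to the $\Gamma_d$-cover.

For $1\le u\le m$ and a leaf $v$, put
\[Q_{u,v}=(\zeta_v-1)^{n+1}\prod_{j\in\I,\ a_{j-1}<u}(\xi_j-1)\in\Z G,\]
with the factors in the same order as in the $(u,v)$-combs.

\begin{lem}\label{sig}
Let $V$ be a filling.
\begin{enumerate}
\item[(a)] $V$ is $0$-clean. If it is $(d-1)$-clean but not $d$-clean, then $\rho(M_K,\phi_d)>2m$.
\item[(b)] Suppose $V$ is $d$-clean. Let $e$ be the number of $u$ such that $\phi_d(Q_{u,v})\neq0$ for some $v$. Then $\rho(M_K,\phi_d)\ge\max(0,2e-1)$.
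\end{enumerate}
\end{lem}

\begin{proof}
(a) Meridians of bands have linking number zero with $K$, so $V$ is $0$-clean. If $V$ is $(d-1)$-clean, then $\phi_d$ sends the meridian of each copy of $J$ into the abelian normal subgroup $A_d$. So it sends the whole group of that copy into $A_d$. Now apply (R4), (R3) and \eqref{J}.

(b) By (R1) and Lemma~\ref{WF}, $\rho(M_K,\phi_d)$ is the $L^2$-signature of the intersection form $\lambda$ of $W_F$, which has rank at most $2m$.

Suppose a framed torus in a $4$-manifold has basis curves $\alpha,\beta$. Suppose $\beta$ bounds an immersed disc $D$, otherwise disjoint from the torus, with equivariant self-intersection $\lambda(D,D)$ relative to the framing from the torus. Compressing the torus uses two oppositely oriented parallel copies of $D$, whose basings differ by $\alpha$. The resulting surface has self-intersection
\[(\alpha-1)\lambda(D,D)(\alpha^{-1}-1).\]
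Apply this successively to the tori of a $(u,v)$-comb, starting from the twisted end. We get a disc with self-intersection $Q_{u,v}Q_{u,v}^*$. Hence $x_u$ and $y_u$ bound immersed discs in $X$, all mutually disjoint, each with self-intersection
\[P_u=\nu\sum_vQ_{u,v}Q_{u,v}^* .\]
The local knot in $y_u$ contributes nothing, since it adds only double points with trivial group element and does not change the framing.

Close up the disc on $x_u$ with a disc in $H$. Use the disc on $y_u$ to compress the rim torus over $y_u$. This gives $2m$ spheres in $W_F$, whose intersection matrix is the orthogonal sum of the blocks
\[\begin{pmatrix}P_u&\pm\gamma\\ \pm\gamma^{-1}&(\mu-1)P_u(\mu^{-1}-1)\end{pmatrix}.\]
Here $\gamma\in G$, and $\mu$ is a conjugate of $t$; both may depend on $u$. We let the blocks act on $\ell^2(\Gamma_d)^2$ and measure subspaces by von Neumann dimension \cite{Luck}.

If $\phi_d(Q_{u,v})=0$ for all $v$, the block is hyperbolic and has a positive subspace of dimension $1$.

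Otherwise fix $v$ with $Q=\phi_d(Q_{u,v})\ne0$. Both $Q$ and $(\mu-1)Q$ are products of at most $s$ factors $\theta-1$, with $\theta$ of infinite order. The spectral measure of such a $\theta$ is Lebesgue measure on the circle. So $\theta-1$ is bounded below by $\delta$ on a closed invariant subspace of codimension at most $\delta/2$. Each of the two products is therefore bounded below by $\delta^s$ on a subspace of codimension at most $s\delta/2$. On these subspaces the diagonal entries of the block, viewed as quadratic forms, are at least $\nu\delta^{2s}>1$. The off-diagonal entries have norm $1$. Hence the block is positive definite on a subspace of dimension at least $2-s\delta=2-1/(2m)$.

Altogether $\lambda$ has a positive subspace of dimension at least $m+e-e/(2m)$. Its signature is at least $2e-e/m\ge\max(0,2e-1)$.
\end{proof}

It remains to show that enough of the $\zeta_v$ and $\xi_j$ survive in $\Gamma_n$. Suppose $V$ is $(d+1)$-clean, and put $\Lambda=\Q\Gamma_d$. Let $\A$ be the left $\Lambda$-module with generators $\mathrm d\gamma$, $\gamma\in G$, and relations
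\[\mathrm d(\gamma\gamma')=\mathrm d\gamma+\phi_d(\gamma)\,\mathrm d\gamma',\qquad \mathrm dt=0 .\]
Every presentation of $G$ gives a presentation of $\A$ by the Fox calculus. In particular, let $C_*(X;\Lambda)$ be the chain complex of the handle decomposition of $X$, and write $C_1(X;\Lambda)/\Lambda t=\Lambda^r$. Then $\A$ is the cokernel of the boundary map $\bar\partial\colon C_2(X;\Lambda)\to\Lambda^r$.

\begin{lem}\label{kernel}
Let $V$ be $(d+1)$-clean. Let $\gamma_1,\dots,\gamma_p\in G^{(d+1)}$ and $q_1,\dots,q_p\in\Z\Gamma_d$ satisfy $q_i\cdot\phi_{d+1}(\gamma_i)=0$ in the module $A_{d+1}$.
\begin{enumerate}
\item[(a)] The elements $q_i\,\mathrm d\gamma_i\in\A$ are represented by vectors $Y_i\in\Lambda^r$ whose span over $\K_d$ has dimension at most $\dim H_2(V;\K_d)$.
\item[(b)] If $V$ is $d$-hyperbolic, then $q_i\,\mathrm d\gamma_i=0$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
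Let $f\colon C_*(E;\Lambda)\to C_*(X;\Lambda)$ be a chain map induced by inclusion. Since $C_3(X;\Lambda)=0$, the map $f_2$ is a cocycle on $E$ with values in $C_2(X;\Lambda)$. Its coordinates are dual to the boundaries of the cocores of the $2$-handles, that is, to the meridians of the bands. These meridians die in $\Gamma_{d+1}$, so they vanish in $H_1(V;\Lambda)$. By Poincar\'e--Lefschetz duality, the class of $f_2$ extends over $V$. After adding a coboundary, we get a cocycle $\omega\colon C_2(V;\Lambda)\to C_2(X;\Lambda)$ that restricts to $f_2$.

Represent $\gamma_i$ by a loop in $E$, lift it to the $\Gamma_d$-cover, and multiply by $q_i$. This gives a cycle $z_i\in C_1(E;\Lambda)$. The image $\bar z_i\in\Lambda^r$ of $f_1(z_i)$ represents $q_i\,\mathrm d\gamma_i$. By hypothesis $z_i=\partial b_i$ for some $b_i\in C_2(V;\Lambda)$. By (R2), also $z_i=\partial b_i'$ for some $b_i'\in C_2(E;\K_d)$. Put
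\[Y_i=\bar z_i-\bar\partial\omega(b_i)\in\Lambda^r .\]
This vector also represents $q_i\,\mathrm d\gamma_i$. Since $\bar z_i=\bar\partial\omega(b_i')$, we have
\[Y_i=-\bar\partial\omega(b_i-b_i').\]
Now $b_i-b_i'$ is a cycle over $\K_d$, and $\omega$ vanishes on boundaries. This proves (a).

For (b), each element of the hyperbolic basis is dual to a $\Lambda$-valued cocycle on $V$ that vanishes on $\partial V$, and hence on $b_i'$. So its intersection number with $b_i-b_i'$ lies in $\Lambda$. Thus $b_i-b_i'$ is homologous over $\K_d$ to a $\Lambda$-linear combination of the basis. It follows that $\omega(b_i-b_i')\in C_2(X;\Lambda)$, so $Y_i$ represents zero in $\A$.
\end{proof}

The next lemma replaces the count of generators that is available over a commutative ring. Put $\Phi(\eta)=1-\eta+\eta^2$.

\begin{lem}\label{rank}
Let $\Gamma$ be PTFA, let $B$ be an abelian normal subgroup, and let $\eta\in B$ lie in neither $2B$ nor $3B$. Let each of $q_1,\dots,q_N\in\Z\Gamma$ be congruent to $1$ modulo $2$ or modulo $3$. Suppose that
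\[\operatorname{diag}(q_1,\dots,q_N)=Y+Y'\,\Phi(\eta)\]
for $N\times N$ matrices $Y,Y'$ over $\Q\Gamma$, where $Y$ has rank $R$ over $\K$. Then $N\le3R$.
\end{lem}

\begin{proof}
Put $C=6B$ and $\bar\Gamma=\Gamma/C$. Since $B$ is torsion-free, the image $\bar\eta$ has order exactly $6$. Let $\Theta\subset\bar\Gamma$ be a finite set containing $1$ and the images of the supports of all entries of $Y$ and $Y'$. For a finite set $\Omega\subset\bar\Gamma$, put $\Omega'=\Omega\,\Theta\,\langle\bar\eta\rangle$. Right multiplication by each of the three terms of the equation gives a $\Q$-linear map $\Q[\Omega]^N\to\Q[\Omega']^N$. We estimate the three ranks.

The diagonal matrix has rank $N|\Omega|$. Indeed, suppose $q\equiv1$ modulo a prime $p$, and $wq=0$ with $w\in\Z\bar\Gamma$. Then $p$ divides $w$, and repeating the argument with $w/p$ shows that $w=0$.

The image of $Y'\Phi(\eta)$ lies in $\Q[\Omega']^N\Phi(\bar\eta)$. The set $\Omega'$ is a union of cosets of $\langle\bar\eta\rangle$, and $\Phi$ vanishes at exactly two sixth roots of unity. So this subspace has dimension $\frac23N|\Omega'|$.

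For $Y$, let $\tilde\Omega,\tilde\Omega'\subset\Gamma$ be the preimages of $\Omega,\Omega'$. Right multiplication by $Y$ is a map $\Q[\tilde\Omega]^N\to\Q[\tilde\Omega']^N$ of finitely generated free left modules over the commutative domain $\Q C$. Choose $R$ columns of $Y$ of which all columns are right $\K$-linear combinations. Projection to these coordinates is injective on the image. So the image embeds in $\Q[\tilde\Omega']^R$, and the map has rank at most $R|\Omega'|$ over $\Q C$. The map we want is obtained from it by the augmentation $\Q C\to\Q$, and specialization cannot increase rank.

Therefore $N|\Omega|\le(R+\frac23N)|\Omega'|$. The solvable group $\bar\Gamma$ is amenable, so by F\o lner's criterion $|\Omega'|/|\Omega|$ can be taken arbitrarily close to $1$. Hence $N\le R+\frac23N$.
\end{proof}

\begin{prop}\label{survive}
Let $V$ be an $n$-clean filling.
\begin{enumerate}
\item[(a)] If $\dim H_2(V;\K_d)\le2m$ for all $d<n$, then $\phi_n(\zeta_v)\ne1$ for some leaf $v$.
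\item[(b)] If $k\le n$ and $V$ is $d$-hyperbolic for all $d<k$, then $\phi_n(\zeta_v)\ne1$ whenever $|v|\le k$, and $\phi_n(\xi_j)\ne1$ whenever $j\in\I$ and $j\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v'$ be a vertex of depth $d<n$, with children $v_1,\dots,v_N$. Put $\eta=\phi_d(\zeta_{v'})$ and $\Lambda=\Q\Gamma_d$. We claim that there is a homomorphism
\begin{equation}\label{proj}
\A\to(\Lambda/\Lambda\Phi(\eta))^N
\end{equation}
sending $\mathrm d\zeta_{v_i}$ to the $i^{\rm th}$ standard generator, and sending all other $\mathrm d\zeta_v$ and all $\mathrm d\xi_j$ ($j\in\I$) to zero. We have $\phi_d(\zeta_{v_i})=1$ by Lemma~\ref{group}, so relation \eqref{tree} for $v_i$ gives $\Phi(\eta)\,\mathrm d\zeta_{v_i}=0$. The only other relations that involve $\zeta_{v_i}$ are \eqref{tree} for a child $v$ of $v_i$, and \eqref{jump} when $\tau_j=\zeta_{v_i}$. In these, $\phi_d$ kills $\zeta_{v_i}$ as well as $\zeta_v$ or $\xi_j$. So they give $\mathrm d\zeta_v=0$ and $\mathrm d\xi_j=0$, which proves the claim.

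(a) We find, for each $d\le n$, a vertex $v'$ of depth $d$ such that $\eta=\phi_d(\zeta_{v'})$ lies in neither $2B$ nor $3B$, where $B\subset A_d$ is the normal closure of $\eta$ in $\Gamma_d$. In particular $\eta\ne1$. For $d=0$ the root works.

Suppose $v'$ works at depth $d<n$ and none of its children works. The normal closure of $\phi_{d+1}(\zeta_{v_i})$ is the $\Z\Gamma_d$-submodule of $A_{d+1}$ that it generates. So $\phi_{d+1}(\zeta_{v_i})$ is annihilated by an element $q_i\in\Z\Gamma_d$ that is congruent to $1$ modulo $2$ or modulo $3$. Apply Lemma~\ref{kernel}(a), and lift the composite of $\Lambda^r\to\A$ with \eqref{proj} to a map $\Lambda^r\to\Lambda^N$. The images of the $Y_i$ are the rows of a matrix $Y$ of rank at most $2m$, and
\[\operatorname{diag}(q_1,\dots,q_N)=Y+Y'\Phi(\eta)\]
for some $Y'$. Lemma~\ref{rank} gives $N\le6m$, a contradiction.

(b) We show by induction that $\phi_{|v|}(\zeta_v)\ne1$ for $|v|\le k$. This holds for the root. If $\eta\ne1$, then $\Lambda$ is free over $\Q[\eta^{\pm1}]$, so $\Lambda/\Lambda\Phi(\eta)\ne0$. Then $\mathrm d\zeta_{v_i}\ne0$ by \eqref{proj}, and Lemma~\ref{kernel}(b) gives $\phi_{d+1}(\zeta_{v_i})\ne1$.

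Now let $j\in\I$ with $j\le k$, and take $d=j-1$. Then $\phi_d(\xi_j)=1$ and $\tau=\phi_d(\tau_j)\ne1$. Relation \eqref{jump} gives
\[\varepsilon\,\mathrm d\xi_j=0,\qquad \varepsilon=1-(t-1)(\tau-1)^j,\]
and no other relation involves $\xi_j$. So $\A\to\Lambda/\Lambda\varepsilon$, $\mathrm d\xi_j\mapsto1$, is well defined.

Grade $\Lambda$ by $\Gamma_d\to\Z$. If $j=1$, then $\varepsilon=2t-t^2$. If $j\ge2$, then $\varepsilon$ has the nonzero components $1+(\tau-1)^j$ and $-t(\tau-1)^j$ in degrees $0$ and $1$. Since $\Lambda$ is a domain, no nonzero multiple of $\varepsilon$ is homogeneous. Hence $\Lambda\varepsilon\ne\Lambda$ and $\mathrm d\xi_j\ne0$. Lemma~\ref{kernel}(b) gives $\phi_j(\xi_j)\ne1$.

Finally, elements that survive in a quotient of $\Gamma_n$ survive in $\Gamma_n$.
\end{proof}

Horn remarks that his theorem appears to fail for $n=0$. The next proposition confirms this. Its proof extends the construction of \cite[Remark 8.14]{COT} from Seifert surfaces to surfaces in $D^4$.

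\begin{prop}\label{zero}
Every knot $K_0\in\G_2$ satisfies $g_0(K_0)=g_{-1}(K_0)$.
\end{prop}

\begin{proof}
Let $F'$ realize the slice genus. The null-homologous push-off of a simple closed curve on $F'$ bounds an immersed surface in the exterior. Its relative Euler number modulo $2$ defines Rochlin's quadratic form, whose Arf invariant is that of $K_0$ \cite{FK}. This also holds for locally flat $F'$, because $F'$ and a Seifert surface cobound a $3$-manifold in $D^4$ by topological transversality \cite{FQ}.

Since $\G_2\subset\F_0$, the Arf invariant is zero \cite{COT}. So the form vanishes on every curve of some symplectic basis. After adding cusps, these curves bound framed immersed surfaces. Take rim tori of distinct radii over parallel copies of the basis curves. They are disjoint and framed, and each meets exactly one of the surfaces, in one point. Tubing to parallel copies of these tori removes all intersections and double points. This gives a Grope of height $2$ with first stage $F'$.
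\end{proof}

\begin{thm}\label{main}
Let $n\ge0$. A sequence of integers $(a_{-1},a_0,\dots,a_n)$ equals $(g_{-1}(K),g_0(K),\dots,g_n(K))$ for some $K\in\G_{n+2}$ if and only if it is zero or
\[1\le a_{-1}=a_0\le a_1\le\dots\le a_n.\]
Each nonzero such sequence is realized by a knot that has infinite order modulo $\F_{n.5}$ and for which all the minima are attained by smooth Gropes.
\end{thm}

\begin{proof}
The genera are nondecreasing, and they all vanish if $g_{-1}$ does. With Proposition~\ref{zero}, this shows that the conditions are necessary. The unknot realizes the zero sequence. Given a nonzero sequence, let $K$ be the knot of Section~\ref{examples}. Proposition~\ref{upper} gives $K\in\G_{n+2}$ and the upper bounds.

\emph{The lower bounds.} Let $K$ bound a locally flat surface $F'$ of genus $g\le m$, and put $V=W_{F'}$. By Lemma~\ref{WF}, $|\rho(M_K,\phi_d)|\le2g\le2m$ for all $d$. So $V$ is $n$-clean by Lemma~\ref{sig}(a) and induction. By (R2) and Proposition~\ref{survive}(a), some leaf $v$ has $\phi_n(\zeta_v)\ne1$.

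For $u\le a_0$ we have $Q_{u,v}=(\zeta_v-1)^{n+1}$, which is nonzero in the domain $\Z\Gamma_n$. Lemma~\ref{sig}(b) gives $2g\ge2a_0-1$. Thus $g_{-1}(K)\ge a_0$.

Suppose further that $F'$ is the first stage of a Grope of height $k+2$, with $0\le k\le n$. We may then take $V$ to be a $(k)$-solution. For $u\le a_k$, every factor $\xi_j-1$ of $Q_{u,v}$ has $a_{j-1}<a_k$, and hence $j\le k$. By Proposition~\ref{survive}(b), $\phi_n(Q_{u,v})\ne0$ for all these $u$. Lemma~\ref{sig}(b) gives $2g\ge2a_k-1$. Thus $g_k(K)\ge a_k$.

\emph{Infinite order.} Suppose that the connected sum of $p\ge1$ copies of $K$ has an $(n.5)$-solution $W$. Let $Z$ be the standard cobordism from $\partial W$ to $p$ copies of $M_K$. It is made from $p$ copies of $M_K\times[0,1]$ by identifying solid tori around meridians, so it is homotopy equivalent to $p$ copies of $M_K$ glued along a circle. By (R2) and the Mayer--Vietoris sequence, $Z$ is $\K$-acyclic and $H_2(Z)$ comes from its boundary.

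Hence $V=W\cup Z$ is a filling for each copy of $M_K$, and it is $d$-hyperbolic for all $d<n$. By (R1) and (R5), for each $d\le n$ the invariants $\rho(M_K,\phi_d)$ of the $p$ copies add up to zero.

Suppose $V$ fails to be $d$-clean for some copy and some $d\le n$, and take the least such $d$. By Lemma~\ref{sig}, all $p$ terms are nonnegative and one is positive, a contradiction. So $V$ is $n$-clean for every copy. Proposition~\ref{survive}(b), with $k=n$, and Lemma~\ref{sig}(b) now give $\rho(M_K,\phi_n)\ge2m-1>0$ for every copy. This is again a contradiction.
\end{proof}

\begin{cor}\label{genusone}
For all $n,m\ge1$ there is a knot in $\G_{n+2}$ with $g_{-1}=\dots=g_{n-1}=1$ and $g_n=m$.
\end{cor}

\begin{cor}\label{cha}
For all $n\ge0$ and $m\ge1$ there is a knot in $\G_{n+2}$, hence an $(n)$-solvable knot, whose topological and smooth slice genera both equal $m$.
\end{cor}

\begin{proof}[Proof of the corollaries]
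Apply Theorem~\ref{main} to $(1,\dots,1,m)$ and to $(m,\dots,m)$.
\end{proof}

\begin{rem}
Horn calls the numbers $\rho(M_K,\phi_n)$ arising from $(n)$-solutions the $n^{\rm th}$-order signatures of $K$, and shows that one of them has absolute value at most $4g_n(K)$. Lemma~\ref{WF} gives the bound $2g_n(K)$, and the constant $2$ is optimal. Indeed, an $(n)$-solution for our knot is $(n-1)$-clean by (R5) and Lemma~\ref{sig}(a). Whether or not it is $n$-clean, Lemma~\ref{sig} and Proposition~\ref{survive}(b) give $\rho(M_K,\phi_n)\ge2g_n(K)-1$.
\end{rem}

\section{Applications to the geometry of the Grope filtration}

Following \cite{Horn}, let $B_k^r$ be the set of knots in $\G_{k+2}$ with $g_k\le r$. These balls satisfy $B_{-1}^r\supset B_0^r\supset B_1^r\supset\cdots$. Horn showed that some of the inclusions are proper. We can now say exactly how they behave inside any term of the filtration.

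\begin{cor}
Let $n\ge0$ and $r\ge1$.
\begin{enumerate}
\item[(a)] $\G_{n+2}$ is not contained in $B_{-1}^r$.
\item[(b)] $B_{-1}^r\cap\G_{n+2}=B_0^r\cap\G_{n+2}$.
\item[(c)] For $1\le k\le n$, the set $B_{k-1}^1\cap\G_{n+2}$ is not contained in $B_k^r$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Corollary~\ref{cha}, and (b) from Proposition~\ref{zero}. For (c), apply Theorem~\ref{main} with $a_i=1$ for $i<k$ and $a_i=r+1$ for $i\ge k$.
\end{proof}

Thus every $\G_{n+2}$ has infinite diameter in the slice genus metric, and on $\G_{n+2}$ none of $g_1,\dots,g_n$ is bounded by a function of the genera of lower order.

\end{document}
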